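\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\Rea}{\mathop{\rm Re}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\cM}{{\cal M}}

\begin{document}

\begin{center}{\Large\bf
ANGULAR UNCERTAINTY OF TWIN BEAMS\\[1mm]
AT ARBITRARY PARAMETRIC GAIN}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
The width of signal--idler momentum correlations is analyzed to all orders in the pump amplitude. On the emission cone, the vertical width is enclosed at every gain between two bounds that involve only the pump waist and the measurable growth of the photon-number covariance with pump power. At high gain $G$, with diffraction of all three beams included, the pair amplitude is proved to converge to the heat kernel of a Schr\"odinger operator. The familiar $\sqrt G/W$ law, $W$ being the waist, turns out to be a sharp upper limit. It is multiplied by an explicit walk-off factor across the cone and crosses over to $(G/W)^{1/3}$ in collinear geometry.
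\end{abstract}

\noindent{\bf Keywords:} twin beams, angular uncertainty, correlation area, high gain

\section{Introduction}

A pump beam of finite width fixes the sum of the transverse momenta of two down-converted photons only approximately. For a weak pump, the spread of this sum copies the angular spectrum of the pump \cite{Monken}. Hamar, Pe\v{r}ina~Jr., Mich\'alek and Haderka measured the spread with an intensified camera and reproduced it by a first-order numerical model \cite{Hamar09,Hamar10}. They found that the vertical angular uncertainty is set by the vertical waist, irrespective of crystal length, pump bandwidth and horizontal waist.

Stimulated emission enlarges the correlation area \cite{Brida,Machulka}. Before the pump is depleted, the measured widths follow the fourth root of pump power, that is, the square root of gain \cite{Allevi}. Analytic descriptions of this regime use quasi-stationary or related approximations for a wide, narrowband pump \cite{Brambilla,Kulkarni}. The closest to the present work is the model of Gatti, Jedrkiewicz and Brambilla \cite{Gatti}, which covers all gains by assuming that the correlation function factorizes into a peak and a slow envelope. Outside these approximations, correlation widths \cite{Sharapova} and amplifier modes \cite{Koprulu,Annamalai} have been obtained numerically.

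Here the dependence of angular uncertainty on the waist is extended to arbitrary gain without a factorization ansatz. We obtain a two-sided bound valid at each pump power, and a limit theorem that includes diffraction and walk-off. The square-root law is recovered as a special case. The bounds, the limit theorem and the resulting departures from that law are new to our knowledge.

The propagation equations are recalled in Sec.~2 and two configurations are specified in Sec.~3. Results and their proofs are given in Sec.~4. Sec.~5 summarizes them together with their limitations.

\section{Model of parametric fluorescence}

We take a lossless crystal of length $L$, put $\zeta=z/L$, and treat the pump as classical and undepleted. Signal and idler are distinguished by direction or by a small frequency offset. Their envelopes obey \cite{Brambilla}
\begin{equation}
\partial_\zeta\begin{pmatrix}\hat a_s\\ \hat a_i^\dagger\end{pmatrix}
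=\begin{pmatrix}-iK_s&g\\ g^*&iK_i\end{pmatrix}
\begin{pmatrix}\hat a_s\\ \hat a_i^\dagger\end{pmatrix}.
\label{prop}
\end{equation}
Here $g$ is multiplication by the pump amplitude in units of gain. The dispersion terms $K_s$ and $K_i$ are real functions of ${\bf q}=-i\nabla$ and of frequency, with the argument of $K_i$ reflected. Let $S(\zeta)$ be the transfer matrix of Eq.~(\ref{prop}). For vacuum input, the output moment $\langle\hat a_s\hat a_i\rangle$ is the kernel of
\begin{equation}
M=S_{11}(1)S_{21}(1)^\dagger .
\end{equation}
The state is Gaussian, so the covariance of far-field photon numbers equals $|M({\bf q}_s,-{\bf q}_i)|^2$. At lowest order in $g$ this is the coincidence function of Ref.~\cite{Hamar09}. The mean square of $q_{sj}+q_{ij}$ under this covariance is
\begin{equation}
\Delta_j^2=\frac{\|[q_j,M]\|_2^2}{\|M\|_2^2},\qquad j=x,y .
\label{width}
\end{equation}
The symbols $\|\cdot\|_2$ and $\|\cdot\|$ denote the Hilbert--Schmidt and operator norms. Dividing $\Delta_j$ by the vacuum wave number gives the rms angular uncertainty.

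\section{Considered configurations}

{\it Configuration A} consists of two opposite sections of the emission cone in the horizontal plane, as in Ref.~\cite{Hamar09}. Vertical diffraction is neglected. Thus $K_s$ and $K_i$ depend only on $q_x$ and frequency, and
\begin{equation}
g=G\,e^{-y^2/W_y^2}f(x,t,\zeta),\qquad P=G^2 .
\end{equation}
The number $P$ is proportional to pump power. The shape $f$ is bounded and square integrable in $(x,t)$, uniformly in $\zeta$. Detection filters have bounded amplitude transmissivities $d_s,d_i$ in $q_x$ and frequency, and $d_s$ is square integrable.

Each height $y$ evolves separately. Let $\cM(\gamma)$ be the filtered amplitude $d_sMd_i$ produced by the pump $\gamma f$. Per unit vertical bandwidth, the total covariance and the vertical width are
\begin{equation}
T(P)=\int\|\cM(Ge^{-y^2/W_y^2})\|_2^2\,dy,\qquad
\Delta_y^2=\frac1T\int\|\partial_y\cM(Ge^{-y^2/W_y^2})\|_2^2\,dy .
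\label{Tdef}
\end{equation}
Up to a constant, $T$ is the covariance of the total counts in the signal and idler strips of a camera.

We call the configuration {\it positive} if $K_s,K_i$ are homogeneous linear functions, $f\ge0$, and both filters have nonnegative impulse responses. This describes an unchirped collimated pump and, for example, Gaussian filters centered at phase matching. Crystal length, pulse duration, horizontal profile, walk-off and group-velocity mismatch remain arbitrary.

{\it Configuration B} retains diffraction in both directions and concerns one pair of conjugate frequencies under cw pumping. With $k$ the wave number of the down-converted light in the crystal and $q_0$ the radius of the phase-matched ring,
\begin{equation}
K_s=K_i=K=\frac{L(|{\bf q}|^2-q_0^2)}{2k},\qquad
g=G\prod_{j=x,y}\frac{\exp\{-r_j^2/[W_j^2(1+i\tau_j)]\}}{\sqrt{1+i\tau_j}} .
\end{equation}
The pump is focused at the center of the crystal, so $\tau_j=(\zeta-\frac12)L/(kW_j^2)$. We introduce the conjugate variables $s_j=\sqrt G\,r_j/W_j$ and $p_j=W_jq_j/\sqrt G$. Then $K=\sqrt G\,\kappa(p)$ with
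\begin{equation}
\kappa=\xi_xp_x^2+\xi_yp_y^2-\delta,\qquad
\xi_j=\frac{\sqrt G\,L}{2kW_j^2},\qquad \delta=\frac{Lq_0^2}{2k\sqrt G}.
\label{kap2}
\end{equation}

We also need the one-dimensional variant B$'$, which is a horizontal slice of configuration A for cw pumping without filters. It has $g=Ge^{-x^2/W_x^2}$ and $K=vLq_x$, where $v=q_0/k$ is the internal half-angle of the cone. In this case
\begin{equation}
\kappa=\nu p_x,\qquad \nu=vL/W_x,\qquad \xi_j=\tau_j=0 .
\label{kap1}
\end{equation}

\section{Results}

\subsection{Vertical uncertainty at any gain}

{\bf Result 1.} {\it In configuration A, suppose that the first-order amplitude is nonzero, and define
\begin{equation}
\Lambda_-(P)=\frac{T(P)}{\int_0^PT(P')\,dP'/P'},\qquad
\Lambda_+(P)=\frac{d\ln T}{d\ln P}.
\end{equation}
For every $P>0$ one has $W_y^2\Delta_y^2\ge\Lambda_-$. If the configuration is positive, then
\begin{equation}
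1\le\Lambda_-(P)\le W_y^2\Delta_y^2\le\Lambda_+(P),\qquad
\int_0^\infty\Big(\frac{\Lambda_+}{\Lambda_-}-1\Big)\frac{dP}{P}\le1 .
\label{bracket}
\end{equation}}

To prove this, expand $\cM(\gamma)=\sum_{a\ {\rm odd}}\gamma^aM_a$ in the Dyson series. In every term, $d_s$ commutes with the leftmost free propagator and then meets a factor $f$. The product $d_sf$ is Hilbert--Schmidt. Hence $\|M_a\|_2\le C(2\|f\|_\infty)^a/a!$, and we may integrate term by term. Introduce the weights
\begin{equation}
w_{ab}=\frac{W_yG^{a+b}}{T}\sqrt{\frac{\pi}{a+b}}\ \Rea\Tr(M_a^\dagger M_b),\qquad \sum_{a,b}w_{ab}=1 .
\end{equation}
The Gaussian integrals in Eq.~(\ref{Tdef}) give the exact expressions
\begin{equation}
W_y^2\Delta_y^2=\sum w_{ab}\frac{2ab}{a+b},\qquad
\Lambda_+=\sum w_{ab}\frac{a+b}2,\qquad
\frac1{\Lambda_-}=\sum w_{ab}\frac2{a+b}.
\label{means}
\end{equation}
They also give $T^{-1}\int y^2\|\cM\|_2^2dy=W_y^2/(4\Lambda_-)$. Integration by parts and the Cauchy--Schwarz inequality yield
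\[
T=-2\Rea\int y\Tr(\cM^\dagger\partial_y\cM)\,dy\le \frac{T\,W_y\Delta_y}{\sqrt{\Lambda_-}} .
\]
This is the lower bound. No assumption on dispersion, chirp or phase matching has entered.

In a positive configuration the free propagators are translations. All factors in the Dyson series, and their adjoints, then preserve nonnegative functions. Each $M_a$ therefore has a nonnegative kernel, and $w_{ab}\ge0$. The inequalities $2ab/(a+b)\le(a+b)/2$ and $2/(a+b)\le1$ give the remaining pointwise bounds. Finally, the definitions imply $d\ln\Lambda_-/d\ln P=\Lambda_+-\Lambda_-$. Consequently
\[
\frac{\Lambda_+}{\Lambda_-}-1=-\frac{d}{d\ln P}\frac1{\Lambda_-}.
\]
Since $\Lambda_-(0)=1$, integration completes the proof. The last step is in the spirit of Wiman--Valiron theory \cite{Hayman}.

Both bounds are unchanged by a rescaling of $T$ or $P$. Detection efficiency and the nonlinear coefficient thus need no calibration. By the integral bound, the ratio $\Lambda_+/\Lambda_-$ can exceed $1+\epsilon$ only on a set of measure at most $1/\epsilon$ on the whole $\ln P$ axis.

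At low power write $T\propto P(1+rP+\dots)$. Equation~(\ref{means}) gives
\begin{equation}
W_y^2\Delta_y^2=1+\tfrac12rP+O(P^2),
\end{equation}
which agrees with $\Lambda_-$ to this order. The leading term is the law of Ref.~\cite{Hamar09}. Crystal length, pump bandwidth and horizontal waist enter at the next order, and only through the measurable coefficient $r$. The expansion also shows that the upper bound fails at low power whenever $r<0$.

\subsection{High gain with diffraction and walk-off}

{\bf Result 2.} {\it In configuration B or B$'$, let $G\to\infty$ with the function $\kappa$ of Eq.~(\ref{kap2}) or (\ref{kap1}) fixed. Put
\begin{equation}
H=|s|^2+\tfrac12\kappa(p)^2,\qquad \rho=e^{-2H},\qquad
\widetilde M=\exp\Big(-2G+\tfrac16\sum_j\xi_j^2\Big)M .
\end{equation}
Then $\widetilde M\to\rho/4$ and $[p_j,\widetilde M]\to[p_j,\rho]/4$ in Hilbert--Schmidt norm. Consequently
\begin{equation}
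\frac{W_j^2\Delta_j^2}{G}\ \longrightarrow\ F_j=\frac{\|[p_j,\rho]\|_2^2}{\|\rho\|_2^2},
\qquad\mbox{and}\qquad F_j\le2 .
\label{limit}
\end{equation}}

In momentum space, $H$ describes a particle whose potential is the squared phase mismatch. Its spectrum is discrete and its eigenfunctions $\phi_n$ are Schwartz functions. Convergence is proved in Sec.~4.3. We first evaluate $F_j$.

Let $\epsilon_n$ be the eigenvalues of $H$, $\rho_n=e^{-2\epsilon_n}$, and $p_{mn}=\langle\phi_m,p_j\phi_n\rangle$. Then
\begin{equation}
F_j\sum_n\rho_n^2=\sum_{m,n}|p_{mn}|^2(\rho_m-\rho_n)^2
=\sum_{m,n}|p_{mn}|^2(\rho_m^2-\rho_n^2)\tanh(\epsilon_n-\epsilon_m).
\label{tanh}
\end{equation}
Replacing $\tanh$ by its argument increases every term. Since $[p_j,[H,p_j]]=2$, the Thomas--Reiche--Kuhn sum rule reads $\sum_n(\epsilon_n-\epsilon_m)|p_{mn}|^2=1$. The enlarged sum is therefore $2\sum_m\rho_m^2$, which proves $F_j\le2$. Estimates of this type are familiar in statistical mechanics \cite{DLS}.

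{\it Emission cone.} In configuration B$'$, $H$ is a harmonic oscillator with level spacing $\omega=\sqrt2\,vL/W_x$. Only neighboring levels contribute to Eq.~(\ref{tanh}), so $F_x=2\tanh\omega/\omega$.

We now assemble the slices, each with gain $\gamma=Ge^{-y^2/W_y^2}$. Equation~(\ref{HS}) below, applied to complex gains and complex translations of the pump, shows that $\cM(\gamma)$ and $[q_x,\cM(\gamma)]$ are entire Hilbert--Schmidt-valued functions vanishing at $\gamma=0$. Result~1 thus holds here without filters.

For large $\gamma$, Result~2 gives $\|\cM(\gamma)\|_2^2\sim Ce^{4\gamma}$. Laplace's method in $y$ yields $T\sim C'e^{4G}/\sqrt G$, and hence $\Lambda_-\sim2G$. As $T$ has nonnegative Taylor coefficients, $\ln T$ is convex in $\ln P$. For any $\lambda>1$,
\[
\Lambda_+(P)\le\frac{\ln T(\lambda^2P)-\ln T(P)}{2\ln\lambda}\sim2G\,\frac{\lambda-1}{\ln\lambda}.
\]
Letting $\lambda\to1$ closes the bracket (\ref{bracket}). Laplace's method applies equally to the horizontal width, and we arrive at
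\begin{equation}
\Delta_y\sim\frac{\sqrt{2G}}{W_y},\qquad
\Delta_x\sim\frac{\sqrt{2G}}{W_x}\sqrt{\frac{\tanh\omega}{\omega}},\qquad
\omega=\frac{\sqrt2\,vL}{W_x}.
\label{cone}
\end{equation}
At equal gain, the vertical uncertainty is again independent of $L$ and $W_x$. The horizontal one is not. A round pump, which gives $\Delta_x=\Delta_y$ at low gain, gives an elliptical correlation area at high gain. For $v=0.15$, $L=5$~mm and $W_x=W_y=0.5$~mm, the limiting ratio $\Delta_x/\Delta_y$ is $0.68$.

{\it Collinear geometry.} Take configuration B with $q_0=0$ and a round pump of waist $W$. The substitution $p=\mu^{-1/2}u$, with $\mu=(\xi^2/2)^{1/3}$, turns $H$ into $\mu H_4$, where
\begin{equation}
H_4=-\nabla_u^2+|u|^4
\end{equation}
is the two-dimensional quartic oscillator.

For $\xi\to0$ one has $F_j\to2$. Indeed, the commutator with $p_j$ acts on the kernel $\rho(s,s')$ as the momentum conjugate to $(s_j+s_j')/2$. The uncertainty relation gives $F_j\ge1/(4\langle s_j^2\rangle)$, with the average taken in the Gibbs state $\propto e^{-4H}$. Weyl's law gives $\Tr e^{-bH_4}\sim Cb^{-3/2}$ as $b\to0$. By convexity of the logarithm of this trace, $\langle H\rangle\to3/8$. The virial theorem then gives $\langle s_j^2\rangle=\langle H\rangle/3\to1/8$. The constant $2$ in Eq.~(\ref{limit}) is therefore sharp.

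For $\xi\to\infty$ the nondegenerate ground state of $H_4$ dominates $\rho$. Hence $F_j\sim c_0/\mu$, where $c_0$ is the ground-state mean of $|u|^2$. In physical units,
\begin{equation}
\Delta_j\sim\sqrt{2c_0}\,\Big(\frac{kG}{LW}\Big)^{1/3},\qquad 0.62<c_0<0.90 .
\label{cube}
\end{equation}
To obtain the bounds on $c_0$, note that a Gaussian trial function gives $\epsilon_0\le\frac32\,4^{1/3}$ for the ground-state energy of $H_4$. The virial theorem gives $\langle-\nabla_u^2\rangle=2\epsilon_0/3$ and $\langle|u|^4\rangle=\epsilon_0/3$. The uncertainty relation and the Cauchy--Schwarz inequality then imply $3/(2\epsilon_0)\le c_0\le\sqrt{\epsilon_0/3}$.

In this regime the width scales as $W^{-1/3}P^{1/6}$ instead of $W^{-1}P^{1/4}$. It depends on the crystal length only through the gain per unit length. The two asymptotes intersect at $\sqrt G\,L/z_R=c_0^{3/2}$, where $z_R=kW^2$ is the Rayleigh range of the pump.

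\subsection{Proof of convergence}

Below, $G$ is large, $d\le2$ is the transverse dimension, and $c,C$ are positive constants independent of $G$. The quadrature in which the field is damped will be eliminated, as in the diffusion limit of the telegraph equation \cite{Kac}.

{\it Step 1: form of the generator.} Define
\[
V=G\big(1-e^{-|s|^2/G}\big),\qquad \eta(\zeta)=\sum_j\xi_j^2(\zeta-\tfrac12)^2 .
\]
Remove the Gouy phase $\frac12\sum_j\arctan\tau_j$ of the pump by assigning half of it to each field. This phase and its derivative are $O(G^{-1/2})$. Since $\tau_j=O(G^{-1/2})$, the remaining pump amplitude is
\[
G-V-\eta+O(G^{-1/2})(1+V).
\]

To control the commutators we also allow a complex translation $s_j\to s_j+h$, $|h|\le1$, continuing $g$ and $g^*$ analytically in $h$. This changes either of them by at most
\[
C(1+|s|)e^{-|s|^2/2G}\le C(1+V)^{1/2},
\]
where we used $|s|^2e^{-|s|^2/G}\le V$.

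Pass to the components $\psi=(X,Y)$, the sum and difference of the two fields divided by $\sqrt2$. In this basis let $R(\zeta)=\exp(-G\zeta+\int_0^\zeta\eta)S(\zeta)$. Then
\begin{equation}
\partial_\zeta R=-(A+Z_0+Z_1)R,\qquad
A=\begin{pmatrix}V&iK\\ iK&2G-V\end{pmatrix}.
\end{equation}
The terms $Z_0$ and $Z_1$ are matrix multiplication operators. The entries of $Z_0$ are $O(G^{-1/2})(1+V)$, apart from an additional $-2\eta$ in the $YY$ position. The entries of $Z_1$ are $O((1+V)^{1/2})$ and vanish for $h=0$.

{\it Step 2: dissipation.} We modify the scalar product, following the idea of hypocoercivity \cite{DMS}. With $\sigma_y$ the Pauli matrix, put
\begin{equation}
\theta=\frac{GK}{G^2+K^2},\qquad B=1+\tfrac14\theta\sigma_y,\qquad
D=\diag(1+V+\theta K,\ G).
\end{equation}
One has $|\theta|\le\frac12$, $\frac78\le B\le\frac98$, and
\[
G\theta^2\le\theta K=\frac{G\kappa^2}{G+\kappa^2}\le G .
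\]
Write $n_1=\|V^{1/2}X\|$, $n_2=\|(\theta K)^{1/2}X\|$ and $n_3=\sqrt G\|Y\|$. Direct multiplication gives
\begin{align*}
\Rea\langle B\psi,A\psi\rangle
&\ge n_1^2+n_3^2+\tfrac14(n_2^2-n_3^2)
-\tfrac14\big(|\langle\theta Y,VX\rangle|+|\langle\theta X,(2G-V)Y\rangle|\big)\\
&\ge n_1^2+\tfrac14n_2^2+\tfrac34n_3^2-\tfrac18n_1n_3-\tfrac12n_2n_3
\ \ge\ \tfrac18(n_1^2+n_2^2+n_3^2).
\end{align*}
For $D_0=\diag(1+V,G)$, the same bounds on $\theta$ imply $\|D_0^{1/2}B\psi\|\le C\|D^{1/2}\psi\|$. Step~1 gives $\|D_0^{-1/2}Z_0D_0^{-1/2}\|\le CG^{-1/2}$ and $\|Z_1\psi\|\le C\|D^{1/2}\psi\|$. Therefore
\begin{equation}
\Rea\langle B\psi,(A+Z_0+Z_1)\psi\rangle\ge\tfrac1{16}\langle\psi,D\psi\rangle-C\|\psi\|^2 .
\label{diss}
\end{equation}
Differentiating $\langle\psi,B\psi\rangle$ along a solution, first for smooth data and then by density, we obtain
\begin{equation}
\|\psi(\zeta)\|\le C\|\psi(\zeta')\|\quad(\zeta'\le\zeta),\qquad
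\int_0^1\langle\psi,D\psi\rangle\,d\zeta\le C\|\psi(0)\|^2 .
\label{energy}
\end{equation}
The adjoint evolution has the same structure with $K\to-K$.

{\it Step 3: singular values.} Let $N_\ell\psi={\bf 1}_{|s|\le\ell}{\bf 1}_{|p|\le\ell}X$, so that $\|N_\ell\|_2^2=C\ell^{2d}$. For $1\le\ell\le\sqrt G$ we have $V\ge c\ell^2$ on $|s|>\ell$ and $1+\theta K\ge c\ell^2$ on $|p|>\ell$. Splitting $X$ accordingly gives
\begin{equation}
\|\psi\|^2\le C\ell^{-2}\langle\psi,D\psi\rangle+C\|N_\ell\psi\|^2 .
\label{loc}
\end{equation}
Sum this over $n$ vectors orthonormal for $\langle\cdot,B\,\cdot\rangle$, and choose $\ell^2=\min(c\sqrt n,G)$ with $c$ small. The result is
\[
\sum_{i=1}^n\langle\psi_i,D\psi_i\rangle\ge cn\min(\sqrt n,G).
\]
For bounded $n$ this follows directly from $D\ge1$.

By Liouville's formula \cite{Temam}, the logarithmic decay rate of an $n$-dimensional volume is the sum of the left side of Eq.~(\ref{diss}) over such an orthonormal basis of the evolving subspace. Volumes thus shrink by a factor of at most $\exp[Cn-cn\min(\sqrt n,G)]$. Taking the $n$th root bounds the $n$th singular value, understood in the min--max sense:
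\begin{equation}
\sigma_n(R(1))\le Ce^{-c\min(\sqrt n,G)} .
\label{sing}
\end{equation}

{\it Step 4: the remaining tail.} Return to Eq.~(\ref{prop}) and put $J(\zeta)=\int_0^\zeta e^{-iK\zeta'}g^*e^{-iK\zeta'}d\zeta'$. Then
\[
\partial_\zeta(e^{-iK\zeta}S_{21})=(\partial_\zeta J)\,e^{iK\zeta}S_{11},\qquad
\partial_\zeta(e^{iK\zeta}S_{11})=e^{iK\zeta}gS_{21}.
\]
An integration by parts gives
\begin{equation}
\|S_{21}(1)\|_2\le\sup_\zeta\|J\|_2\,\Big(\|S_{11}(1)\|+\|g\|_\infty\sup_\zeta\|S_{21}\|\Big).
\label{HS}
\end{equation}
The Fourier transform of the pump is Gaussian. Integrating the oscillating exponential in $J$ by parts bounds its momentum kernel by
\[
\frac{G^Ce^{-cG|p-p'|^2}}{1+|K(p)+K(p')|}.
\]
This is square integrable for both Eq.~(\ref{kap2}) and Eq.~(\ref{kap1}), with norm at most $G^C$. Together with Eq.~(\ref{energy}), we get $\|S_{21}(1)\|_2\le G^Ce^G$.

Now use $\sigma_{m+n-1}(A_1A_2)\le\sigma_m(A_1)\sigma_n(A_2)$ for the two factors of $M$. Equation~(\ref{sing}) yields
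\begin{equation}
\sigma_n(\widetilde M)\le Ce^{-c\sqrt n}\quad(n\le G^2),\qquad
\sum_{n>G^2}\sigma_n(\widetilde M)^2\le G^Ce^{-cG}.
\label{tail}
\end{equation}
These bounds hold uniformly for the translated amplitudes $\widetilde M_h$, built from $S_{11}$ at $h$ and the adjoint of $S_{21}$ at $h^*$.

{\it Step 5: the limit.} Set $h=0$. If $H\phi=\epsilon\phi$, take $\psi_G=(\phi,-i\kappa\phi/(2\sqrt G))$. Then
\[
(A-\epsilon)\psi_G=\Big((V-|s|^2)\phi,\ \frac{i(V+\epsilon)\kappa\phi}{2\sqrt G}\Big).
\]
This vector and $Z_0\psi_G$ are $O(G^{-1/2})$ in norm, because $\phi$ is a Schwartz function. Duhamel's formula and Eq.~(\ref{energy}) give $R(\zeta)(\phi,0)\to e^{-\epsilon\zeta}(\phi,0)$ uniformly in $\zeta$. The same holds for $R(\zeta)^\dagger$.

Let $\Pi_n$ project on the first $n$ vectors $(\phi_m,0)$. We have just shown that $R(1)\Pi_n\to e^{-H}\Pi_n$ and $\Pi_nR(\zeta)(1-\Pi_n)\to0$ in operator norm. For a unit initial vector annihilated by $\Pi_n$, Eqs.~(\ref{energy}) and (\ref{loc}) give
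\[
\|\psi(1)\|^2\le C\int_0^1\|\psi\|^2d\zeta\le C\ell^{-2}+C\|N_\ell(1-\Pi_n)\|^2+o(1),
\]
uniformly in that vector. The operator $N_\ell$ is compact and acts on $X$ only, so the middle term vanishes as $n\to\infty$. Letting $G$, $n$ and $\ell$ tend to infinity in this order proves that $R(1)\to\diag(e^{-H},0)$ in operator norm.

In the original basis each block of this limit equals $e^{-H}/2$. Since $\int_0^1\eta\,d\zeta=\sum_j\xi_j^2/12$, it follows that $\widetilde M\to\rho/4$ in operator norm. The uniform tail bounds (\ref{tail}) upgrade this to Hilbert--Schmidt convergence.

Finally, $\widetilde M_h$ is analytic and uniformly bounded in Hilbert--Schmidt norm for $|h|<1$. For real $h$ it equals $e^{ihp_j}\widetilde Me^{-ihp_j}$ and therefore converges. By Vitali's theorem the derivatives at $h=0$, which are $i[p_j,\widetilde M]$, converge in the same norm. This completes the proof of Result~2.

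\section{Conclusions}

The first-order relation between angular uncertainty and pump waist has been extended to arbitrary gain. On the cone, Eq.~(\ref{bracket}) confines the vertical uncertainty using only the waist and the power dependence of the signal--idler covariance, so it can be tested without fitted parameters. At high gain the whole pair amplitude is a heat kernel. This gives the sharp limit $\sqrt{2G}/W$, the walk-off factor in Eq.~(\ref{cone}), and the cube-root law (\ref{cube}).

All statements concern rms widths and an undepleted pump. Result~1 neglects vertical diffraction, and its upper bound assumes a positive configuration. Result~2 is a limit theorem for cw pumping, for which no convergence rate is claimed. Equation~(\ref{cube}) is obtained by taking first $G\to\infty$ and then $\xi\to\infty$. No comparison with experimental data has been made.

\begin{thebibliography}{99}
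\bibitem{Monken} C. H. Monken, P. H. Souto Ribeiro, S. P\'adua, Phys. Rev. A {\bf 57}, 3123 (1998).
\bibitem{Hamar09} M. Hamar, J. Pe\v{r}ina Jr., V. Mich\'alek, O. Haderka, {\it Angular uncertainty of momentum correlations in parametric fluorescence}, arXiv preprint (December 2009).
\bibitem{Hamar10} M. Hamar, J. Pe\v{r}ina Jr., O. Haderka, V. Mich\'alek, arXiv:1003.1249 (2010).
\bibitem{Brida} G. Brida, M. Genovese, A. Meda, E. Predazzi, I. Ruo-Berchera, arXiv:0802.2672 (2008).
\bibitem{Machulka} R. Machulka, O. Haderka, J. Pe\v{r}ina Jr., M. Lamperti, A. Allevi, M. Bondani, arXiv:1405.1190 (2014).
\bibitem{Allevi} A. Allevi, O. Jedrkiewicz, E. Brambilla, A. Gatti, J. Pe\v{r}ina Jr., O. Haderka, M. Bondani, arXiv:1404.3843 (2014).
\bibitem{Brambilla} E. Brambilla, A. Gatti, M. Bache, L. A. Lugiato, arXiv:quant-ph/0306116 (2003).
\bibitem{Kulkarni} G. Kulkarni, J. Rioux, B. Braverman, M. V. Chekhova, R. W. Boyd, arXiv:2201.03842 (2022).
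\bibitem{Gatti} A. Gatti, O. Jedrkiewicz, E. Brambilla, arXiv:2301.07441 (2023).
\bibitem{Sharapova} P. R. Sharapova et al., arXiv:1905.10109 (2019).
\bibitem{Koprulu} K. G. K\"opr\"ul\"u, O. Ayt\"ur, Phys. Rev. A {\bf 60}, 4122 (1999).
\bibitem{Annamalai} M. Annamalai, N. Stelmakh, P. Kumar, M. Vasilyev, Opt. Express {\bf 21}, 28134 (2013).
\bibitem{Hayman} W. K. Hayman, Canad. Math. Bull. {\bf 17}, 317 (1974).
\bibitem{DLS} F. J. Dyson, E. H. Lieb, B. Simon, J. Stat. Phys. {\bf 18}, 335 (1978).
\bibitem{Kac} M. Kac, Rocky Mountain J. Math. {\bf 4}, 497 (1974).
\bibitem{DMS} J. Dolbeault, C. Mouhot, C. Schmeiser, Trans. Amer. Math. Soc. {\bf 367}, 3807 (2015).
\bibitem{Temam} R. Temam, {\it Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, 2nd ed., Springer (1997), Chap.~V.
\end{thebibliography}

\end{document}
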